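\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\True}{\mathit{True}}

\title{A short proof of the incompleteness of\\
metric modalities of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirshfeld and Rabinovich proved that a temporal logic cannot express all the
counting modalities over the real line if its own modalities are defined, with
bounded quantifier depth, in second order monadic logic with order and $+1$. We
give a short direct proof. A temporal formula that counts to $n$ yields a
sentence of bounded depth that determines $n$, and up to equivalence there are
only finitely many such sentences.
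\end{abstract}

\section{Introduction}

Over the real line, the two modalities ``Until'' and ``Since'' express
everything that first order monadic logic of order can say about a point in
time. This is Kamp's theorem \cite{Kamp68}. Once a unit of length is added to
the line, it is natural to look for a finite list of modalities that does the
same for the richer language.

Hirshfeld and Rabinovich \cite{HR07} showed that there is no such list. The
obstacle is the sequence of \textbf{counting modalities} $C_n(X)$, ``the coming
unit of time contains at least $n$ points of $X$''. Even an infinite list of
modalities fails to express all of them, if the quantifier depth of its
definitions is bounded. Later work recovered completeness by going outside these
hypotheses. Hunter, Ouaknine and Worrell allowed all rational distances
\cite{HOW13}, Hunter added all the counting modalities \cite{Hun13}, and
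Rabinovich added a predicate for the integers \cite{Rab20}.

We reprove the theorem of \cite{HR07} by means of a single construction:
\begin{itemize}
\item From a formula for $C_n(X)$ whose modalities have definitions of depth at
most $m$, we write down a sentence of depth at most $m+1$ from which $n$ can be
recovered.
\end{itemize}

The only earlier proof that we know is the original one
\cite[Section~4]{HR07}. We take from it the evenly spaced models, the
observation that only four sets are definable in each, and the idea of
substituting these sets into truth tables and counting formulas of bounded
depth. The original proof uses these to search for two models that the whole
temporal logic cannot tell apart. It collects the substitution instances of all
the modalities, chooses representatives, classifies the models by the behavior
of the representatives, extracts an infinite class, and shows that all temporal
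formulas behave alike throughout this class.

Our simplification is to dispense with that search. We evaluate one formula in
one model, and the record of the evaluation is the required sentence. Recording
one equivalence for each subformula is the familiar device behind the normal
forms of Scott \cite{Sco62} and Tseitin \cite{Tse68}. It usually costs a new
predicate name for every subformula, but here it costs none.

Section~2 fixes the definitions. Section~3 contains the proof, followed by
remarks on its hypotheses.

\section{Monadic Logic and Temporal Logic}

\subsection{Monadic logic of order with a unit of length}

The logic $L$ has variables for points and for sets of points. Its
\textbf{atomic formulas} are $t<s$, $t=s$, $Y(t)$ and $B(t,s)$. Formulas are
built from them by Boolean connectives and by quantifiers over points and sets.
Both kinds of quantifier count toward the \textbf{quantifier depth}. We
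interpret $L$ over $\R$, where $B(t,s)$ means $s=t+1$. A \textbf{sentence} may
mention one distinguished predicate name $X$, and has no free variables.

We use two textbook facts.
\begin{enumerate}[(A)]
\item A set that is defined in a structure by a formula without parameters is
preserved by every automorphism of the structure.
\item For each $d$ there are, up to logical equivalence, finitely many sentences
of quantifier depth at most $d$.
\end{enumerate}
Fact (B) holds more generally for formulas whose free variables lie in a given
finite set, by induction on $d$. Such a formula is a Boolean combination of
atomic formulas, of which there are finitely many, and of formulas
$\exists v\,\theta$ and $\exists Y\,\theta$, where $v$ and $Y$ are fixed new
variables and $\theta$ has smaller depth. Finitely many formulas have only
finitely many inequivalent Boolean combinations.

\subsection{Temporal logics}

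A \textbf{temporal logic} is given by a family of modalities, possibly infinite
and of unbounded arity. Each modality $O$ has a \textbf{truth table}, which is a
formula $\overline O(t,Y_1,\dots,Y_r)$ of $L$. A temporal formula is either a
predicate name or an expression $O(\psi_1,\dots,\psi_r)$, where the $\psi_i$ are
temporal formulas. The latter holds at $t$ if $\overline O(t,Y_1,\dots,Y_r)$ is
true when each $Y_i$ is the set of points at which $\psi_i$ holds.

We always count $\True$, $\neg$ and $\wedge$ among the modalities, with the
quantifier free tables $t=t$, $\neg Y_1(t)$ and $Y_1(t)\wedge Y_2(t)$. Composing
truth tables translates every temporal formula into $L$, so (A) applies to
temporal formulas too.

\begin{definition}
For $n\ge1$, $C_n(X)$ holds at $t$ if the open interval $(t,t+1)$ contains at
least $n$ points of $X$. A temporal formula \emph{expresses} $C_n(X)$ if the two
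hold at the same points, under every interpretation of the predicate names.
\end{definition}

\section{The incompleteness of temporal logics of bounded depth}

\begin{theorem}[Hirshfeld and Rabinovich]\label{main}
Let $L_1$ be a temporal logic, with finitely or infinitely many modalities, all
of which have truth tables in $L$ of quantifier depth at most $m$. Then for some
$n$, and in fact for all but finitely many $n$, no formula of $L_1$ expresses
$C_n(X)$ over $\R$.
\end{theorem}

\subsection*{Terminology}

For $k\ge1$, the model $M_k$ is the real line with $X=\frac1k\Z$. The
\emph{trivial} formulas are $t=t$, $t\ne t$, $X(t)$ and $\neg X(t)$. To
substitute a trivial formula $T$ for a free set variable $Y$, replace each atom
$Y(s)$ by $T(s)$, renaming bound variables if necessary. This adds no
quantifiers.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\varphi$ expresses $C_n(X)$. We may assume that it mentions no
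predicate name but $X$, since any other can be replaced by $\True$. We construct
a sentence $\sigma$ of quantifier depth at most $m+1$ such that
\[
  n \text{ is the largest } k \text{ for which } M_k\models\sigma. \tag{$*$}
\]
Different values of $n$ then give inequivalent sentences, and the theorem
follows from (B).

Write the points of $M_n$ as $(i+u)/n$, with $i\in\Z$ and $0\le u<1$. In the
coordinates $(i,u)$ the order is lexicographic, $X$ is the set $u=0$, and adding
$1$ to a point adds $n$ to $i$. So $(i,u)\mapsto(i+j,u^a)$ is an automorphism
for every integer $j$ and real $a>0$. These maps act transitively on $X$ and on
its complement. By (A), each subformula $\psi$ of $\varphi$ therefore agrees in
$M_n$ with a unique trivial formula $\psi^*$. In particular $X^*$ is $X(t)$.

Let $\sigma$ be the conjunction, over all subformulas
$\psi=O(\psi_1,\dots,\psi_r)$ of $\varphi$, of the sentences
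\[
  \forall t\,\bigl(\overline O(t,\psi_1^*,\dots,\psi_r^*)
  \leftrightarrow\psi^*(t)\bigr).
\]
Its depth is at most $m+1$, and it is true in $M_n$.

In any $M_k$ that satisfies $\sigma$, these equivalences allow us to replace
each subformula $\psi$ by $\psi^*$, innermost first, so $\varphi$ agrees there
with $\varphi^*$. Now look at the point $0$. The interval $(0,1)$ contains $k-1$
points of $X$, so $\varphi$ holds at $0$ in $M_k$ exactly when $k>n$. Hence
$\varphi^*(0)$ is false in $M_n$. Since $\varphi^*$ is trivial and $0$ is always
in $X$, it is false at $0$ in every $M_k$. So $\sigma$ fails in $M_k$ for all
$k>n$, which proves $(*)$.
\end{proof}

We add two remarks on the hypotheses. The proof above depends on neither.

\begin{enumerate}[(1)]
\item For a \emph{finite} set of modalities, truth tables and fact (B) are not
needed. It is enough that each modality be an operator on subsets of $\R$ that
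commutes with the automorphisms of $(\R,<,B)$. Read $\sigma$ as a set of
identities $O(T_1,\dots,T_r)=T$ with $T,T_1,\dots,T_r$ trivial. There are
finitely many such sets, and $(*)$ holds as before.

\item Symmetry is essential. It was conjectured in \cite{HR07} that the theorem
also holds over $[0,\infty)$, but with second order truth tables it does not.
There $L$ defines the natural numbers, as the least set that contains the first
point and is closed under $+1$. Once the integer points are available, finitely
many modalities suffice, as Rabinovich showed in much greater generality
\cite{Rab20}. For the counting modalities this can be checked directly.

Call the intervals $[i,i+1)$, for natural $i$, \emph{cells}. Let $F(Y)$ and
$H(Y)$ say that $Y$ holds at a strictly later, respectively strictly earlier,
point of the current cell. Let $D(Y)$ say that $Y$ holds exactly one unit ahead.
Over $[0,\infty)$ all three have truth tables in $L$. Put
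\[
  F_0=H_0=\True,\qquad F_{a+1}=F(X\wedge F_a),\qquad H_{b+1}=H(X\wedge H_b).
\]
At $t\in[i,i+1)$, the formula $F_a$ says that $X$ has at least $a$ points in
$(t,i+1)$, and $D(H_b)$ says that it has at least $b$ points in $[i+1,t+1)$.
These two intervals partition $(t,t+1)$, so $C_n(X)$ is expressed by
$\bigvee_{a+b=n}\bigl(F_a\wedge D(H_b)\bigr)$.

This example uses a set quantifier, so it does not answer the following.

\smallskip
\noindent\textbf{Question:} Can \emph{first order} truth tables of bounded depth
generate all the counting modalities over $[0,\infty)$?
\end{enumerate}

\section{Conclusion}

In an evenly spaced model every subformula of a temporal formula has a
quantifier free name. The evaluation of the formula, however deeply nested, can
therefore be written as a conjunction with only one more level of quantifiers
than the truth tables. If the formula counts to $n$, this conjunction determines
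$n$. Modalities of bounded depth can thus express only finitely many of the
counting modalities.

\end{document}
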